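\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}^*}
\newcommand{\Ein}{\mathbf{E}^{\mathrm{in}}}
\newcommand{\Esc}{\mathbf{E}^{\mathrm{sca}}}
\newcommand{\PH}{P_{\mathbf{H}_0}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{cond}{Condition}
\theoremstyle{definition}
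\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the modal approximation for strictly convex
plasmonic resonators in the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Millien and Vanel approximated the electromagnetic field scattered by a
small, strictly convex Drude particle by finitely many plasmonic modes, and
deduced an expansion in damped oscillations in the time domain. We give a
simpler proof. One Neumann series gives the modal approximation, the maximum
principle gives the resonances, and partial fractions give the time domain
formula. No eigenvalue or eigenvector is expanded and no contour is deformed.
The argument allows multiple eigenvalues, its error constants do not depend on
the number of modes, and it also bounds the time domain error for the exact
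field. Some formulae in the original statements need correction, and we list
them.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35Q61, 35C20, 31B10.

\smallskip
\noindent\textbf{Keywords.} plasmonic resonance, quasi-normal modes, Drude
model, time domain expansion.

\section{Introduction}

\subsection{Position of the problem}

A metallic nanoparticle hit by a pulse of light keeps ringing at a few complex
frequencies. For the electrostatic model this is easy to explain, since the
relevant integral operator is self-adjoint \cite{FP,CDS}. Mayergoyz, Zhang and
Miano \cite{MZM} observed that each electrostatic mode of a Drude particle then
responds as a damped oscillator. For Maxwell's equations the operator is not
self-adjoint and depends on the frequency. Its \emph{quasi-normal modes} grow
exponentially in space, although causality keeps the field itself bounded; see
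\cite{CMSB} for spheres.

Ammari, Millien and Vanel \cite{AMV} treat a small, strictly convex particle of
general shape. Their main result has two parts. The first is an approximation
of the time-harmonic field by a finite sum of modes \cite[Theorem 5.1]{AMV}.
The second is a resonance expansion of that sum in the time domain
\cite[Theorems 6.1 and 6.2]{AMV}. Scalar and elastic counterparts are given in
\cite{BMV} and \cite{CGL}.

The proof in \cite{AMV} follows each eigenvalue and eigenvector as the
frequency leaves zero. It uses Kato's expansions for simple eigenvalues, a
spectral enclosure theorem, a third-order expansion of the operator, Gil's
resolvent bound for non-normal operators, and Rouch\'e's theorem. The time
domain is then reached by residues, with Paley--Wiener estimates on two
semicircles.

\subsection{Main contributions}

We prove both parts (Theorems \ref{th:freq} and \ref{th:time}) without these
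tools. The field in the particle solves
$(\gamma(\omega)-\T^{\omega/c})\E=\gamma(\omega)\Ein$, and we use three
observations.
\begin{enumerate}
\item For real $\omega$, the distance from $\gamma(\omega)$ to the spectrum of
the self-adjoint operator $\T^0$ is at least a fixed multiple of
$|\gamma(\omega)|$. A Neumann series therefore compares the field with the
static one, and no spectral information on $\T^{\omega/c}$ is needed.
\item A static mode almost solves the dynamic problem. By the maximum
principle, a true resonance lies nearby, whatever the multiplicity.
\item Each term of the modal sum is a rational function with two poles,
multiplied by the Fourier transform of a compactly supported function. Its
inverse transform can be written down exactly.
\end{enumerate}
The second observation is an elementary case of the passage from quasimodes to
resonances of Stefanov--Vodev and Tang--Zworski \cite{SV,TZ}. The third is the
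oscillator computation of \cite{MZM}, with retardation kept. We also need the
rapid decay of the modal coefficients, which \cite{AMV} quotes from \cite{BMV}.
We prove it in Lemma \ref{le:tail}, by the ellipticity argument of Ando, Kang,
Miyanishi and Nakazawa \cite{AKMN}; we claim no new idea there. The background
results that we cite are the volume integral equation and the facts stated in
Appendix \ref{app:facts}.

The time domain theorem of \cite{AMV} assumes that the field equals its modal
sum. Our estimates are uniform in the frequency, so they also remove this
assumption (Corollary \ref{co:exact}).

Some formulae in \cite{AMV} cannot hold as printed. For instance, the resonance
expansion is valid only once the pulse has ended, and each mode has two poles.
We prove the corrected statements. Appendix \ref{app:compare} explains the
changes and shows how the error terms of \cite{AMV} are recovered.

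\section{Maxwell's equations for a Drude particle}

\subsection{Geometry and material parameters}

The particle is $D=z+\delta B$, where $0<\delta\le1$ and $B$ is a $C^\infty$
domain that contains the origin and lies in the unit ball of $\R^3$. The outward
normal is $\nu$.

\begin{cond}\label{cond}
$B$ is strictly convex: it is convex and the principal curvatures of
$\partial B$ are positive.
\end{cond}

This is the meaning of the term in the results \cite{Mi,MR,AKMN} that underlie
\cite{AMV}. The permeability is a constant $\mu_m>0$. The permittivity is a
constant $\varepsilon_m>0$ outside $D$, and inside it is
\[
\varepsilon_c(\omega)=\varepsilon_0\Big(1-\frac{\omega_p^2}{q(\omega)}\Big),
\qquad q(\omega)=\omega^2+\frac{i\omega}{\mathrm T},
\qquad \omega_p,\mathrm T>0 .
\]
We put $c=(\varepsilon_m\mu_m)^{-1/2}$ and $a=\varepsilon_0/\varepsilon_m$.
Constants $C$ depend only on $B$, on these material parameters, and on any
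subscripts shown.

\begin{definition}
The contrast is $\gamma=\varepsilon_m/(\varepsilon_m-\varepsilon_c)$, that is,
\begin{equation}\label{eq:gamma}
\frac1{\gamma(\omega)}=1-a+\frac{a\omega_p^2}{q(\omega)} .
\end{equation}
\end{definition}

Let $\zeta\in\C$ be such that $b=1-\zeta+a\zeta\ne0$, and put
$w=a\omega_p^2\zeta/b$. Then \eqref{eq:gamma} gives
\begin{equation}\label{eq:rational}
\frac{\gamma}{\gamma-\zeta}=\frac{q}{b\,(q-w)},\qquad
\frac{1}{\gamma-\zeta}=\frac{1-a}{b}+\frac{a\omega_p^2}{b^2\,(q-w)} .
\end{equation}

\subsection{Volume integral equation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(D,\C^3)$, the latter linear in its first argument. The rescaled
Sobolev norms are
$\|\F\|_j=\sum_{|\alpha|\le j}\delta^{|\alpha|}\|\partial^\alpha\F\|$.
For $k\in\C$ define, in the sense of distributions,
\[
\Gamma^k(x)=-\frac{e^{ik|x|}}{4\pi|x|},\qquad
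\G^k=(k^2\mathbf I+\mathbf D^2)\Gamma^k,\qquad
\T^k\F=\big(\G^k*(1_D\F)\big)\big|_D ,
\]
where $\mathbf D^2$ is the Hessian. For $x\neq0$,
\begin{equation}\label{eq:green}
\G^k(x)=e^{ik|x|}\big(\mathbf A_0(x)+k\mathbf A_1(x)+k^2\mathbf A_2(x)\big),
\end{equation}
with matrices $\mathbf A_l$ that are smooth and homogeneous of degree $l-3$.

Let the incident field $\Ein$ have its sources outside $\overline D$, so that it
is smooth and divergence-free on $\overline D$. For real $\omega\ne0$, the
Maxwell transmission problem with the Silver--M\"uller condition is equivalent
to the Lippmann--Schwinger equation (\cite[Chapter 9]{CK}, \cite{CDS}):
\begin{gather}
(\gamma(\omega)-\T^{\omega/c})\E=\gamma(\omega)\Ein\quad\text{in }D,
\label{eq:LS}\\
\Esc(x):=\E(x)-\Ein(x)
=\frac1{\gamma(\omega)}\int_D\G^{\omega/c}(x-y)\E(y)\dd y,
\quad x\notin\overline D. \label{eq:out}
\end{gather}

\section{The electrostatic problem}

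\subsection{Static modes}

Recall the orthogonal decomposition
$L^2(D,\C^3)=\nabla H^1_0\oplus\mathbf H_0\oplus\W$ from (F1) in Appendix
\ref{app:facts}, and let $\PH$ be the projection onto $\mathbf H_0$. The next
result is classical \cite{FP,CDS}.

\begin{proposition}\label{pr:static}
The operator $\T^0$ is self-adjoint, equal to $I$ on $\nabla H^1_0$ and to $0$
on $\mathbf H_0$. The space $\W$ has an orthonormal basis $(\e_n)_{n\ge0}$ with
$\T^0\e_n=\gamma_n\e_n$, where $0<\gamma_n<1$ and $\gamma_n\to\frac12$. In
particular, $\gamma_*:=\inf_n\gamma_n>0$.
\end{proposition}

\begin{proof}
Convolution with $\G^0$ is the Fourier multiplier $\xi\xi^\top/|\xi|^2$, which
is the orthogonal projection of $L^2(\R^3,\C^3)$ onto gradients. Hence
$0\le\T^0\le I$. Moreover, $\T^0\F=\F$ exactly when $1_D\F$ is a gradient, that
is, when $\F\in\nabla H^1_0$. Likewise $\T^0\F=0$ exactly when $1_D\F$ is
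divergence-free, that is, when $\F\in\mathbf H_0$. So $\W$ is invariant, and
neither $0$ nor $1$ is an eigenvalue on it.

For $\F\in\W$, the divergence of $1_D\F$ is the surface charge $-\F\cdot\nu$.
Thus $\T^0\F=-\nabla\mathcal S[\F\cdot\nu]$, and the jump relation (F2) gives
\begin{equation}\label{eq:link}
\nu\cdot\big(\tfrac12-\T^0\big)\F=\K[\F\cdot\nu].
\end{equation}
By (F1) and (F3), $\frac12-\T^0$ is compact on $\W$, and the spectral theorem
applies.
\end{proof}

By \eqref{eq:link} and (F3), only finitely many $\gamma_n$ equal $\frac12$. We
list these first, and then the others by non-increasing $|\gamma_n-\frac12|$.

\subsection{Truncation of the sum}

\begin{lemma}\label{le:tail}
Let $\F$ be smooth and divergence-free on $\overline D$. For all integers
$j,N\ge1$,
\[
\epsilon_N(\F):=\Big(\sum_{n>N}|\langle\F,\e_n\rangle|^2\Big)^{1/2}
\le C_jN^{-j/2}\|\F\|_j .
\]
\end{lemma}

\begin{proof}
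By scaling, take $D=B$. Let $\W^j$ be the space of fields in $\W$ with normal
trace in $H^{j-1/2}(\partial B)$, normed by that trace. Then $\W^0=\W$ by (F1).
Define $L$ on $\W$ by $L\e_n=\mu_n\e_n$, where $\mu_n=\frac12-\gamma_n$ if this
is non-zero and $\mu_n=1$ otherwise.

By \eqref{eq:link} and (F3), the normal trace identifies $L$ with $\K$ plus a
smoothing operator of finite rank. So $L:\W^l\to\W^{l+1}$ is Fredholm of index
zero for every $l\ge0$. It is injective, hence an isomorphism. Since $L$ factors
through the embedding $\W^1\subset\W^0$, its singular values satisfy
$|\mu_n|\le Cn^{-1/2}$ by (F4).

The field $\F-\PH\F$ lies in $\W$ and has the same normal trace as $\F$. By the
trace theorem it therefore equals $L^j\mathbf V$ for some $\mathbf V\in\W$ with
$\|\mathbf V\|\le C_j\|\F\|_j$. Hence
$\langle\F,\e_n\rangle=\mu_n^j\langle\mathbf V,\e_n\rangle$, and
$\epsilon_N(\F)\le|\mu_{N+1}|^j\|\mathbf V\|$.
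\end{proof}

\section{Two estimates for the dynamic regime}

\begin{lemma}\label{le:pert}
The operator $\T^k-\T^0$ is compact and entire in $k$, and
\[
\|\T^k-\T^0\|\le C|k\delta|^2e^{2\delta|\Im k|},\qquad k\in\C .
\]
\end{lemma}

\begin{proof}
Put $r=|x|$ and $g(r)=(e^{ikr}-1)/r=ik\int_0^1e^{ikr\theta}\dd\theta$. Then
\[
g'=-k^2\int_0^1\theta e^{ikr\theta}\dd\theta,\qquad rg''+2g'=-k^2e^{ikr}.
\]
The Hessian of $g(|x|)$ has eigenvalues $g''$, $g'/r$, $g'/r$. It has no
singular part at the origin, because the gradient is bounded there. So
$\G^k-\G^0=k^2\Gamma^k\mathbf I-\mathbf D^2g/(4\pi)$ is a function, entire in
$k$ and bounded by $C|k|^2e^{r|\Im k|}/r$. Since
$\iint_{D\times D}|x-y|^{-2}\dd x\dd y=C\delta^4$, the estimate holds even for
the Hilbert--Schmidt norm.
\end{proof}

\begin{lemma}\label{le:drude}
There is $m>0$ such that, for all real $\omega\ne0$ and all $\lambda\in[0,1]$,
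\[
|\gamma(\omega)-\lambda|\ge m\big(|\gamma(\omega)|+\lambda\big).
\]
\end{lemma}

\begin{proof}
Take $\zeta=\lambda$ in \eqref{eq:rational}. Then $b\ge\min(1,a)$ and
$0\le w\le\omega_p^2$. If $\omega^2\ge2\omega_p^2$, then $|q-w|\ge|q|/2$.
Otherwise $|q-w|\ge|\omega|/\mathrm T\ge|q|/(1+2\omega_p\mathrm T)$. In both
cases $|\gamma|\le C|\gamma-\lambda|$. It remains to note that
$\lambda\le|\gamma|+|\gamma-\lambda|$.
\end{proof}

\section{Plasmonic resonances}

\begin{definition}
As in \cite{AMV}, $\Omega\in\C$ is a \emph{static resonance} if
$\gamma(\Omega)\in\sigma(\T^0)$, and a \emph{dynamic resonance} if
$\gamma(\Omega)\in\sigma(\T^{\Omega/c})$.
\end{definition}

\subsection{Static resonances}

By \eqref{eq:rational}, the solutions of $\gamma(\Omega)=\zeta$ are the two
roots of $q(\Omega)=w$, namely
\[
-\frac{i}{2\mathrm T}\pm\sqrt{w-\frac1{4\mathrm T^2}} .
\]
For $\zeta\in[\gamma_*,1]$ we have $b>0$ and $w>0$, so both roots have negative
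imaginary part. By continuity we can fix $r_0>0$ such that $b\neq0$ whenever
$\dist(\zeta,[\gamma_*,1])\le r_0$, and such that
\[
Z=\{\Omega:\ \dist(\gamma(\Omega),[\gamma_*,1])\le r_0\}
\]
is a compact subset of the open lower half-plane. For each $n$, choose a static
resonance $\Omega_n$ with $\gamma(\Omega_n)=\gamma_n$.

\subsection{Dynamic resonances}

\begin{proposition}\label{pr:res}
For each $n$ and all sufficiently small $\delta$ there is a dynamic resonance
$\Omega_n(\delta)\in Z$, tending to $\Omega_n$ as $\delta\to0$, such that
$\gamma_n^\delta:=\gamma(\Omega_n(\delta))$ satisfies
\begin{equation}\label{eq:shift}
|\gamma_n^\delta-\gamma_n|\le C\delta^2 .
\end{equation}
If $\gamma_n\ne\frac12$, then $\gamma_n^\delta$ is an eigenvalue of
$\T^{\Omega_n(\delta)/c}$.
\end{proposition}

\begin{proof}
If $\gamma_n=\frac12$, take $\Omega_n(\delta)=\Omega_n$. Indeed $\frac12-\T^0$
is not Fredholm, so no compact perturbation of it is invertible.

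Otherwise $\gamma_n$ is an isolated eigenvalue of finite multiplicity. By Lemma
\ref{le:pert}, $\|\T^{\Omega/c}-\T^0\|\le\eta:=C\delta^2$ on $Z$. Take $\delta$
so small that $3\eta\le r_0$ and that the rest of $\sigma(\T^0)$ is at distance
at least $6\eta$ from $\gamma_n$. Let $U$ be the component of
$\{|\gamma-\gamma_n|<3\eta\}$ containing $\Omega_n$. Then
$\overline U\subset Z$, and $U$ shrinks to $\Omega_n$ as $\delta\to0$.

Put $A(\Omega)=\gamma(\Omega)-\T^{\Omega/c}$. On $\partial U$ the distance from
$\gamma(\Omega)$ to $\sigma(\T^0)$ is $3\eta$, so
$\|A(\Omega)\F\|\ge2\eta\|\F\|$ for all $\F$. Suppose that $A$ were invertible
throughout $\overline U$. The maximum principle would give
$\|A(\Omega_n)^{-1}\|\le1/(2\eta)$. But $\|A(\Omega_n)\e_n\|\le\eta$, so
$1=\|\e_n\|\le\frac12$, a contradiction. Hence $A(\Omega_n(\delta))$ is not
invertible for some $\Omega_n(\delta)\in\overline U$. This operator is a compact
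perturbation of $\gamma_n^\delta-\T^0$, which is Fredholm of index zero, so its
kernel is non-trivial.
\end{proof}

\begin{remark}
Below we use only \eqref{eq:shift} and $\Omega_n(\delta)\in Z$. When $\gamma_n$
is isolated, these hold for every family of dynamic resonances tending to
$\Omega_n$, since $\sigma(\T^{\Omega/c})$ lies within $\eta$ of $\sigma(\T^0)$.
So the results apply to the resonances chosen in \cite{AMV}, where
$\gamma_n^\delta$ is written $\gamma_n(\Omega_n(\delta))$.
\end{remark}

\subsection{Modal approximation in the frequency domain}

The modal sum in $D$, and the field that it radiates by \eqref{eq:out}, are
\begin{align}
\E_N&=\sum_{n=0}^N\frac{\gamma(\omega)}{\gamma(\omega)-\gamma_n^\delta}
\langle\Ein,\e_n\rangle\,\e_n, \notag\\
\Esc_N(x)&=\sum_{n=0}^N
\frac{\langle\Ein,\e_n\rangle}{\gamma(\omega)-\gamma_n^\delta}
\int_D\G^{\omega/c}(x-y)\e_n(y)\dd y. \label{eq:modal}
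\end{align}

\begin{theorem}\label{th:freq}
There are $\kappa_0>0$ and, for each $N\ge1$, a size $\delta_{\max}(N)>0$ with
the following property. Put $\omega_{\max}=\kappa_0c/\delta$. For
$\delta<\delta_{\max}(N)$ and real $\omega$ with $0<|\omega|<\omega_{\max}$,
equation \eqref{eq:LS} has a unique solution, and
\[
\E=\E_N+\PH\Ein+\rr\quad\text{in }D,
\]
where, with $\gamma=\gamma(\omega)$ and $\kappa=\omega\delta/c$,
\begin{equation}\label{eq:err}
\|\PH\Ein\|\le C\delta\|\curl\Ein\|,\qquad
\|\rr\|\le C\frac{\kappa^2}{|\gamma|}\|\Ein\|
+C\frac{|\gamma|}{1+|\gamma|}\,\epsilon_N(\Ein),
\end{equation}
and $\epsilon_N(\Ein)\le C_jN^{-j/2}\|\Ein\|_j$ for every $j\ge1$. For
$x\notin\overline D$,
\begin{equation}\label{eq:errout}
|\Esc(x)-\Esc_N(x)|\le|\gamma|^{-1}\,\|\G^{\omega/c}(x-\cdot)\|\,\|\E-\E_N\| .
\end{equation}
If $\varepsilon_m=\varepsilon_0$, one may take $\omega_{\max}=\infty$.
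\end{theorem}

\begin{proof}
Since $|q|\ge\omega^2$, formula \eqref{eq:gamma} gives
\[
\frac{\kappa^2}{|\gamma|}\le|1-a|\kappa^2+a\Big(\frac{\omega_p\delta}{c}\Big)^2 .
\]
Hence $\|\T^{\omega/c}-\T^0\|\le C\kappa^2\le m|\gamma|/2$ when $\kappa_0$ and
$\delta$ are small. If $a=1$, this needs no restriction on $\omega$. Lemma
\ref{le:drude} and self-adjointness give
$\|(\gamma-\T^0)^{-1}\|\le1/(m|\gamma|)$. By the Neumann series,
$\gamma-\T^{\omega/c}$ has an inverse of norm at most $2/(m|\gamma|)$. With
$\E^0=\gamma(\gamma-\T^0)^{-1}\Ein$ we obtain
\[
\|\E-\E^0\|=\big\|(\gamma-\T^{\omega/c})^{-1}(\T^{\omega/c}-\T^0)\E^0\big\|
\le C\frac{\kappa^2}{|\gamma|}\|\Ein\| .
\]

The field $\Ein$ is divergence-free, hence orthogonal to $\nabla H^1_0$. So
Proposition \ref{pr:static} gives
\[
\E^0=\PH\Ein+\sum_{n\ge0}\frac{\gamma}{\gamma-\gamma_n}
\langle\Ein,\e_n\rangle\,\e_n .
\]
The first term has the same curl as $\Ein$, and (F1) bounds it as claimed. By
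Lemma \ref{le:drude}, $|\gamma-\gamma_n|\ge m(|\gamma|+\gamma_*)$. The terms with
$n>N$ therefore sum to a field of norm at most
$C|\gamma|(1+|\gamma|)^{-1}\epsilon_N(\Ein)$, and Lemma \ref{le:tail} bounds
$\epsilon_N$.

For $n\le N$ and small $\delta$, \eqref{eq:shift} gives
$|\gamma-\gamma_n^\delta|\ge\frac m2(|\gamma|+\gamma_*)$. Also
$|\gamma|/(1+|\gamma|)\le C|\omega|$, because $\gamma$ is smooth near $0$ and
vanishes there. Thus
\[
\Big|\frac{\gamma}{\gamma-\gamma_n}-\frac{\gamma}{\gamma-\gamma_n^\delta}\Big|
\le\frac{C\delta^2|\gamma|}{(1+|\gamma|)^2}\le C\frac{\kappa^2}{|\gamma|},
\]
and Bessel's inequality completes the proof of \eqref{eq:err}. Finally,
\eqref{eq:errout} follows from \eqref{eq:out} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Time domain approximation}

\subsection{Main result and consequences}

Let $f\in C_0^\infty([0,C_1])$ and
$\widehat f(\omega)=(2\pi)^{-1}\int f(t)e^{i\omega t}\dd t$. A dipole at
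$s\notin\overline D$, with unit direction $\p$ and signal $f$, produces the
incident field
\[
\Ein(y,\omega)=\widehat f(\omega)\,\G^{\omega/c}(y-s)\p .
\]
For $x\notin\overline D$ and $0<\rho\le\infty$, put
\[
P_\rho[\F](x,t)=\int_{-\rho}^{\rho}\F(x,\omega)e^{-i\omega t}\dd\omega,\qquad
t_0^\pm=\frac{|s-z|+|x-z|\pm2\delta}{c},
\]
and let $d=\min\{1,\dist(x,D),\dist(s,D)\}$.

The equation $\gamma(\Omega)=\gamma_n^\delta$ has the two roots
$\Omega_n^+=\Omega_n(\delta)$ and $\Omega_n^-=-i/\mathrm T-\Omega_n(\delta)$,
both in $Z$. The associated quasi-normal modes are
\[
\E_n^\pm(x)=\int_D\G^{\Omega_n^\pm/c}(x-y)\e_n(y)\dd y .
\]

\begin{theorem}\label{th:time}
Let $N,M\ge1$ and $\delta<\delta_{\max}(N)$. For $x\notin\overline D$ and
$0<\rho\le\infty$,
\[
P_\rho[\Esc_N](x,t)=\mathbf R_\rho(x,t)+
\begin{dcases}
0, & t\le t_0^-,\\
-2\pi i\sum_{n=0}^N\sum_\pm
\frac{\langle\Ein(\cdot,\Omega_n^\pm),\e_n\rangle}{\gamma'(\Omega_n^\pm)}\,
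\E_n^\pm(x)\,e^{-i\Omega_n^\pm t}, & t\ge t_0^++C_1,
\end{dcases}
\]
where
\[
|\mathbf R_\rho(x,t)|\le C_{M,f}\,\frac{\delta^3}{d^6}\,\frac{\rho^{-M}}{1+|t|} .
\]
In particular, for $\rho=\omega_{\max}$ the remainder is
$\mathcal O\big((1+|t|)^{-1}\omega_{\max}^{-M}\big)$. If
$\Omega_n^+=\Omega_n^-$, the inner sum is replaced by the residue, at this double
pole, of $e^{-i\omega t}$ times the $n$th term of \eqref{eq:modal}.
\end{theorem}

\begin{corollary}[Non-diverging form]\label{co:nondiv}
The fields $\widetilde\e_n^\pm(x)=\E_n^\pm(x)e^{-i\Omega_n^\pm|x-z|/c}$ are
$\mathcal O(1/|x|)$ at infinity. Theorem \ref{th:time} holds with
$\E_n^\pm(x)e^{-i\Omega_n^\pm t}$ written as
$\widetilde\e_n^\pm(x)e^{-i\Omega_n^\pm(t-|x-z|/c)}$.
\end{corollary}

\begin{corollary}[The exact field]\label{co:exact}
For $\delta<\delta_{\max}(N)$, $\rho\le\omega_{\max}$ and every $j\ge1$,
\[
\sup_{t\in\R}\big|P_\rho[\Esc](x,t)-P_\rho[\Esc_N](x,t)\big|
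\le C_{j,f,d}\,\delta^3\big(\delta^2+N^{-j/2}\big).
\]
If $\varepsilon_m=\varepsilon_0$, this includes $\rho=\infty$, which gives the
full scattered wave.
\end{corollary}

\subsection{Proof of Theorem \ref{th:time}}

Fix $x$ and write \eqref{eq:modal} as
\[
\Xi(\omega)=\sum_{n=0}^N
\frac{\widehat g_n(\omega)}{\gamma(\omega)-\gamma_n^\delta},\qquad
\widehat g_n(\omega)=\langle\Ein(\cdot,\omega),\e_n\rangle
\int_D\G^{\omega/c}(x-y)\e_n(y)\dd y .
\]

\paragraph{The numerator.}
By \eqref{eq:green}, $\widehat g_n(\omega)$ is an integral over
$(y,y')\in D\times D$ of $\widehat f(\omega)e^{i\omega\tau}$ times a polynomial of
degree at most four in $\omega$, with integrable coefficients. Here
\[
\tau=\frac{|x-y|+|y'-s|}{c}\in[t_0^-,t_0^+].
\]
Now $\omega^l\widehat f(\omega)e^{i\omega\tau}$ is the Fourier transform of
$(i\partial_t)^lf(t-\tau)$. So $\widehat g_n$ is, for all complex $\omega$, the
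transform of a smooth function $g_n$ supported in $[t_0^-,t_0^++C_1]$.

\paragraph{The denominator.}
Suppose that $\Omega_n^+\ne\Omega_n^-$. By \eqref{eq:rational} with
$\zeta=\gamma_n^\delta$,
\[
\frac1{\gamma(\omega)-\gamma_n^\delta}
=\frac{1-a}{b}+\sum_\pm\frac1{\gamma'(\Omega_n^\pm)\,(\omega-\Omega_n^\pm)} .
\]
For real $\omega$ and $\Im\Omega<0$ we have
$(\omega-\Omega)^{-1}=-i\int_0^\infty e^{i(\omega-\Omega)u}\dd u$. Fubini's
theorem then gives
\begin{equation}\label{eq:duhamel}
\int_\R\frac{\widehat g_n(\omega)}{\omega-\Omega}\,e^{-i\omega t}\dd\omega
=-ie^{-i\Omega t}\int_{-\infty}^tg_n(u)e^{i\Omega u}\dd u .
\end{equation}
The right-hand side is $0$ for $t\le t_0^-$, and it is
$-2\pi i\,\widehat g_n(\Omega)e^{-i\Omega t}$ for $t\ge t_0^++C_1$. The constant
$(1-a)/b$ contributes a multiple of $g_n(t)$, which vanishes in both ranges. For
a double pole, use also the derivative of \eqref{eq:duhamel} in $\Omega$. This
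proves the theorem for $\rho=\infty$, with no remainder.

\paragraph{The cut-off.}
It remains to bound
$\mathbf R_\rho=-\int_{|\omega|>\rho}\Xi(\omega)e^{-i\omega t}\dd\omega$. By
\eqref{eq:rational} and $\Omega_n^\pm\in Z$, the functions
$(\gamma-\gamma_n^\delta)^{-1}$ and their first derivatives are bounded on $\R$,
uniformly in $n$ and $\delta$. By \eqref{eq:green},
$|\G^k(y)|+|\partial_k\G^k(y)|\le C(1+k^2)d^{-3}$ for real $k$ and $|y|\ge d$.
The Cauchy--Schwarz and Bessel inequalities therefore give
\[
|\Xi|+|\Xi'|
\le C\delta^3d^{-6}(1+\omega^2)^2\big(|\widehat f|+|\widehat f\,'|\big)
\le C_{M,f}\,\delta^3d^{-6}(1+|\omega|)^{-M-1},
\]
since $\widehat f$ is a Schwartz function. One integration by parts yields
\[
(1+|t|)\,|\mathbf R_\rho|\le|\Xi(\rho)|+|\Xi(-\rho)|
+\int_{|\omega|>\rho}\big(|\Xi|+|\Xi'|\big)\dd\omega
\le C_{M,f}\,\delta^3d^{-6}\rho^{-M}.
\]
This completes the proof. \qed

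\subsection{Proof of the corollaries}

Corollary \ref{co:nondiv} follows from \eqref{eq:green}, since
$\big||x-y|-|x-z|\big|\le\delta$ for $y\in D$.

For Corollary \ref{co:exact}, let $\lesssim$ denote inequality up to $C_{j,d}$
times a power of $1+|\omega|$. From \eqref{eq:gamma}, \eqref{eq:green} and
$\curl(\G^k\p)=k^2\nabla\Gamma^k\times\p$ we get
\[
|\gamma|^{-1}\lesssim|\omega|^{-1},\qquad
\|\Ein\|_j\lesssim\delta^{3/2}|\widehat f|,\qquad
\|\curl\Ein\|\lesssim\omega^2\delta^{3/2}|\widehat f| .
\]
So \eqref{eq:err} gives
\[
|\gamma|^{-1}\|\rr\|\lesssim\delta^{3/2}(\delta^2+N^{-j/2})|\widehat f|,\qquad
|\gamma|^{-1}\|\PH\Ein\|\lesssim\delta^{5/2}|\widehat f| .
\]
Insert $\E-\E_N=\rr+\PH\Ein$ in \eqref{eq:out}. The field $\rr$ is integrated
against a kernel of norm $\lesssim\delta^{3/2}$. The field $\PH\Ein$ is
orthogonal to constants, as these lie in $\W$. It may thus be integrated against
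$\G^{\omega/c}(x-\cdot)-\G^{\omega/c}(x-z)$, which has norm
$\lesssim\delta^{5/2}$. Hence
$|\Esc-\Esc_N|(x,\omega)\lesssim\delta^3(\delta^2+N^{-j/2})|\widehat f(\omega)|$,
and we integrate in $\omega$. \qed

\section{Concluding remarks}

On the real frequency axis, absorption keeps the contrast away from the static
spectrum. This is why the modal approximation needs no spectral analysis of the
dynamic operator. The proof also shows that the shift from $\gamma_n$ to
$\gamma_n^\delta$ is absorbed by the error term. All the estimates remain true
with the static resonances in place of the dynamic ones, and $\delta_{\max}$ is
then independent of $N$. Our constants deteriorate as $\mathrm T\to\infty$, and
we make no claim about that lossless limit.

\appendix

\section{Classical facts on vector fields and layer potentials}\label{app:facts}

\begin{description}
\item[(F1)] Let $\mathbf H_0$ be the space of divergence-free $L^2$ fields with
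zero normal trace, and $\W$ the space of gradients of harmonic $H^1$ functions.
Then $L^2(D,\C^3)=\nabla H^1_0\oplus\mathbf H_0\oplus\W$ orthogonally. The normal
trace is an isomorphism from $\W$ onto the mean-zero subspace of
$H^{-1/2}(\partial D)$. Since $D$ is simply connected, Friedrichs' inequality
$\|\F\|\le C\delta\|\curl\F\|$ holds for $\F\in\mathbf H_0$ with
$\curl\F\in L^2$. See \cite[Chapter I]{GR}; the factor $\delta$ comes from
scaling.

\item[(F2)] The single-layer potential
$\mathcal S[\varphi]=\int_{\partial D}\Gamma^0(\cdot-y)\varphi(y)\dd\sigma(y)$
has interior normal derivative $(-\frac12+\K)[\varphi]$, where
\[
\K[\varphi](x)=\int_{\partial D}\frac{(x-y)\cdot\nu(x)}{4\pi|x-y|^3}\,
\varphi(y)\dd\sigma(y)
\]
is the Neumann--Poincar\'e operator \cite{CK}. It preserves mean-zero densities.

\item[(F3)] On a smooth surface, $\K$ is a classical pseudodifferential operator
of order $-1$. In an orthonormal frame of principal directions, with curvatures
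$h_1,h_2$, its principal symbol is $(h_1\xi_2^2+h_2\xi_1^2)/(4|\xi|^3)$; see
\cite{Mi} and \cite[Section 3]{MR}. (This is the Fourier transform of the leading
part $(h_1v_1^2+h_2v_2^2)/(8\pi|v|^3)$ of the kernel.) Under Condition
\ref{cond} the symbol is positive. By standard elliptic theory \cite{Sh},
$\K:H^l\to H^{l+1}$ is then Fredholm of index zero for all real $l$, and its null
space consists of smooth functions. The same holds between the mean-zero
subspaces, since both have codimension one.

\item[(F4)] On a smooth closed surface, the $n$th singular value of the embedding
$H^{1/2}\subset H^{-1/2}$ is $\mathcal O(n^{-1/2})$, because the $n$th
Laplace--Beltrami eigenvalue grows linearly in $n$ \cite{Sh}.
\end{description}

\section{Comparison with the original statements}\label{app:compare}

The dyadic Green function of \cite{AMV} is $-k^{-2}\G^k$. Our sign is the one for
which \eqref{eq:LS} and \eqref{eq:out} hold with $0\le\T^0\le I$.

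\subsection{Frequency domain}

The incident field in \cite{AMV} is a dipole, and the constants there depend on
its rescaled position $(s-z)/\delta$. Fix this position, let $|\kappa|\le1$, and
normalise the field as $\Ein=\delta^{3/2}\G^{\omega/c}(\cdot-s)\p$. Then
$\|\Ein\|_j=\mathcal O(1)$ and $\delta\|\curl\Ein\|=\mathcal O(\kappa^2)$, so
Theorem \ref{th:freq} gives
\begin{equation}\label{eq:compare}
\|\E-\E_N\|=\mathcal O\big((1+|\gamma|^{-1})(\kappa^2+\epsilon_N)\big).
\end{equation}
If instead $s$ is fixed and $\omega$ is bounded, \eqref{eq:compare} holds for
$\Ein=\G^{\omega/c}(\cdot-s)\p$. In that case $\PH\Ein$ is in general of order
$\delta$ relative to $\Ein$, and no sum of the $\e_n$ can remove it.

Theorem 5.1 of \cite{AMV} has the weight $X^{-1}e^{-1/X^2}$ in place of
$1+|\gamma|^{-1}$, where $X=|\Im\gamma-C\kappa^3|$. For $\omega$ in a compact
subset of $\R\setminus\{0\}$ and small $\delta$, both weights lie between
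positive constants, so \eqref{eq:compare} is the printed bound.

The printed weight cannot hold uniformly as $\omega\to0$, where it is
exponentially small. Indeed, \eqref{eq:LS} gives
$(\gamma-\gamma_n)\langle\E,\e_n\rangle
=\gamma\langle\Ein,\e_n\rangle+\mathcal O(\kappa^2)$. So any omitted mode that
the static source excites leaves an error of order $|\omega|$. The resolvent
estimate used in \cite[Lemma 4.3]{AMV} has the opposite sign in the exponent.
With the factor $\gamma$ on the right of \eqref{eq:LS}, it leads to the weight
$|\gamma|X^{-1}e^{1/X^2}$. Our bound implies this one uniformly in $\omega$: in
our range $X\le C|\gamma|$, and therefore
\[
1+|\gamma|^{-1}\le Ce^{1/X^2}\le C|\gamma|X^{-1}e^{1/X^2}.
\]

For fixed $x$ and $\omega$, \eqref{eq:errout} bounds the exterior error by
$\mathcal O(\delta^3)$ times the $L^2(B)$ norm of the rescaled interior error.
This contains the factor $\kappa^2$ stated in \cite{AMV}.

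\subsection{Time domain}

Theorem 6.1 of \cite{AMV} assumes $\E=\E_N$ in $D$, so it is a statement about
$\Esc_N$. Theorem \ref{th:time} with $\rho=\omega_{\max}$ is that statement, and
Corollary \ref{co:nondiv} is \cite[Theorem 6.2]{AMV}, after three corrections.
\begin{enumerate}
\item The expansion starts at $t_0^++C_1$, not at $t_0^+$. If $f$ is supported in
$[C_1/2,C_1]$, then \eqref{eq:duhamel} shows that $P_\infty[\Esc_N]$ vanishes
until $t_0^-+C_1/2$, which exceeds $t_0^+$ for small $\delta$. A non-trivial sum
of exponentials cannot vanish on an interval.
\item Both poles of each mode contribute, and the factor is $-2\pi i$. The
coefficient is the residue of $1/(\gamma-\gamma_n^\delta)$, not that of
$\gamma/(\gamma-\gamma_n^\delta)$. These changes are forced, since our formula is
an identity for $\rho=\infty$.
\item The incident field in \cite{AMV} is
$-(c/\omega)^2\widehat f\,\G^{\omega/c}\p$. It is integrable at $\omega=0$ only
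if $\widehat f(0)=\widehat f\,'(0)=0$, that is, if $f=c^{-2}h''$ with
$h\in C_0^\infty([0,C_1])$. It then equals our incident field with signal $h$, so
every such source is covered.
\end{enumerate}

\end{document}
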